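\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proba}{\mathsf P}
\newcommand{\Mean}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ed}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{A short proof of the rare collision limit\\ for a chain of confined particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Particles move in a row of cells that overlap by a length $\epsilon$. They collide elastically with their neighbors and reverse their velocities at random times. Huveneers proved that their energies converge, on the time scale $1/\epsilon$, to a Markov chain of nearest neighbor exchanges, provided the ratios of the speeds are diophantine. We give a short proof of this theorem. Stationarity provides an exact identity for the Laplace transforms of the times between exchanges, and a qualitative loss of memory is enough to solve it in the limit. The ratios of the speeds need only be irrational, and the initial law may have any bounded density.
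\end{abstract}

\section{Introduction}

According to Fourier's law, a temperature gradient drives an energy current $J=-\kappa(T)\nabla T$. To deduce this from the motion of the atoms is an old problem of statistical mechanics \cite{BLR}.

Gaspard and Gilbert \cite{GG} proposed to split the problem in two, for systems of confined particles that relax much faster than they interact. The first task is to prove that the energies alone form a Markov process when the interaction vanishes and time is accelerated. The second is to take the hydrodynamic limit of that process. For a weak smooth coupling, the first task was accomplished by Liverani and Olla \cite{LO} in the presence of noise, and by Dolgopyat and Liverani \cite{DL} without noise. For a coupling through rare collisions one expects a jump process; see \cite{BGNST} for heuristic and numerical evidence in a deterministic model. Huveneers \cite{H} proved such a limit for a one-dimensional chain with velocity flips. When two energies are present, the limit is the simple symmetric exclusion process.

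The proof in \cite{H}, the only one we know of, is perturbative. Time is discretized, and the coupled evolution is expanded to second order around the uncoupled one. The remainder is bounded in five cases, using an explicit formula for the one-particle kernel and a diophantine condition. Repeated energies call for a modified expansion. Tightness and the Markov property of the limit are then treated separately.

Our purpose is to give a proof that needs none of these steps. In the stationary process, each exchange of energy is either the first one or the successor of another. Counting exchanges in this way gives an identity, \eqref{eq:identity} below, which holds exactly for every $\epsilon$. It relates the process started in equilibrium to the process started just after an exchange. If these two processes are asymptotically the same, the identity determines the joint law of all holding times and jumps, and the theorem follows. To see that they are the same, it suffices to follow \emph{independent} particles during a time that \emph{does not depend on} $\epsilon$. No rate of convergence is required.

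This strategy is borrowed from the theory of rare events in ergodic systems. That hitting times are asymptotically exponential when they have the same asymptotic law as return times is due to Hirata, Saussol and Vaienti \cite{HSV}. The underlying integral equation is that of Haydn, Lacroix and Vaienti \cite{HLV}. Zweim\"uller \cite{Z} treats the whole sequence of visits, and compares the two laws by skipping a short initial period, as we do. Identity \eqref{eq:identity} is a version with several states of their relations. The flux formula behind it is classical for billiards \cite{C}, and serves in \cite{BGNST} to compute collision rates. From \cite{H} we keep the use of a Doeblin condition and the observation that resonant speeds cause recollisions. We prove all of these facts in the form in which we use them.

Section \ref{sec:model} states the result, and Section \ref{sec:dynamics} describes the dynamics and its flux formula. Theorem \ref{thm} is derived in Section \ref{sec:proof} from Lemma \ref{lem:memory}, which expresses the loss of memory. This lemma is proved in Section \ref{sec:memory}, with the help of two facts on independent particles established in Section \ref{sec:uncoupled}.

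\section{Model and result}\label{sec:model}

\subsection{The model}

Fix $N\ge2$ and $\lambda>0$. Since $\epsilon$ will tend to zero, we assume $0<\epsilon\le1/4$. Particle $k$ has unit mass, position $q_k\in[0,1]$ in its own cell, and velocity $p_k\ne0$. Consecutive cells overlap by $\epsilon$, so the distance between particles $k$ and $k+1$ is $d_k-\epsilon$, where
\[
d_k=(1-q_k)+q_{k+1},\qquad 1\le k\le N-1 .
\]
The allowed positions form the convex polytope
\[
\mathbf Q^\epsilon=\{\mathbf q\in[0,1]^N:\ d_k\ge\epsilon\text{ for all }k\}.
\]
The particles move with constant velocities between events of three kinds.
\begin{enumerate}
\item When particle $k$ reaches a wall, $q_k\in\{0,1\}$, its velocity changes sign.
\item When the clock of particle $k$ rings, its velocity changes sign. The clocks are independent Poisson processes of rate $\lambda$, independent of the initial state.
\item When $d_k$ decreases to $\epsilon$, particles $k$ and $k+1$ \emph{collide}: they swap velocities.
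\end{enumerate}
This defines a right-continuous Markov process $X^\epsilon(t)=(\mathbf q(t),\mathbf p(t))$. Leaving out the third rule, we get the \emph{uncoupled} process $X^0$, whose positions range over $[0,1]^N$.

\subsection{The result}

Collisions only permute the energies $p_k^2/2$. Let $0<\mathsf e_1<\dots<\mathsf e_{N'}$ be their values, and call \emph{profile} an element of $A=\{\mathsf e_1,\dots,\mathsf e_{N'}\}^N$. We study the $A$-valued process
\[
\En^\epsilon(t)=\big(\tfrac12p_1^2(t/\epsilon),\dots,\tfrac12p_N^2(t/\epsilon)\big),\qquad t\ge0 .
\]
For $a\in A$, let $\sigma_ka$ be the profile obtained by swapping $a_k$ and $a_{k+1}$. Let $m_a$ be the uniform probability measure on
\[
\Phi_a=[0,1]^N\times\prod_{k=1}^N\{-\sqrt{2a_k},\sqrt{2a_k}\},
\]
and let $\Phi^\epsilon_a$ be the part of $\Phi_a$ where $\mathbf q\in\mathbf Q^\epsilon$. Finally, put
\[
\gamma(e,e')=\tfrac12\max\{\sqrt{2e},\sqrt{2e'}\}.
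\]

\begin{Theorem}\label{thm}
Let $a^0\in A$. Assume that
\begin{enumerate}
\item $\sqrt{\mathsf e_j/\mathsf e_k}$ is irrational for $1\le j\ne k\le N'$;
\item the law of $X^\epsilon(0)$ is carried by $\Phi^\epsilon_{a^0}$ and is at most $Km_{a^0}$, with $K$ independent of $\epsilon$.
\end{enumerate}
Then, as $\epsilon\to0$, $\En^\epsilon$ converges in law in the Skorokhod space $\mathcal D([0,1],A)$. The limit is the Markov chain $\En$ that starts at $a^0$ and jumps from $a$ to $\sigma_ka$ at rate $\gamma(a_k,a_{k+1})$. Its distribution at time $t$ is the unique solution of
\begin{equation}\label{eq:master}
\partial_t\overline\Proba(a,t)=\sum_{k=1}^{N-1}\gamma(a_k,a_{k+1})\big(\overline\Proba(\sigma_ka,t)-\overline\Proba(a,t)\big),
\qquad \overline\Proba(a,0)=\one\{a=a^0\}.
\end{equation}
\end{Theorem}

\subsection{Remarks}

\begin{Remark}
Theorem 1 of \cite{H} is the case where the ratios are diophantine and $X^\epsilon(0)$ is uniform on $\Phi^\epsilon_{a^0}$; one may then take $K=1/|\mathbf Q^{1/4}|$. The extension to bounded densities was anticipated in \cite[Section 2.3]{H}.
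\end{Remark}

\begin{Remark}
We use the usual $J_1$ topology on paths. In this topology a bound on the number of jumps does not suffice for tightness, because two jumps may merge. We prove that the holding times converge, which excludes this.
\end{Remark}

\begin{Remark}
Irrationality cannot be dropped, for a reason given in \cite[Section 2.3]{H}. Take $N=N'=2$ and a rational ratio of speeds. Without rings, the uncoupled motion has some period $T_0$. Each collision is therefore followed by another within time $T_0$ with probability at least $\ed^{-2\lambda T_0}$, and jumps of $\En^\epsilon$ do merge. We do not address the conjecture of \cite{H} that a limit with smaller rates exists in that case.
\end{Remark}

\subsection{Notations}

We write $a\sim b$ if $b=\sigma_ka\ne a$ for some $k$, which is then unique. We set $r(a,b)=\gamma(a_k,a_{k+1})$ in that case and $r(a,b)=0$ otherwise. These rates are symmetric, and we put
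\[
R(a)=\sum_b r(a,b)=\sum_c r(c,a).
\]
A realization of the clocks is denoted by $\omega$, and its shift by time $s$ is denoted by $\omega_s$. The symbols $\Proba_\rho$ and $\Mean_\rho$ refer to integration over the clocks and over an initial state distributed according to a finite measure $\rho$. We write $\rho(u)=\int u\,\dd\rho$.

\section{The dynamics}\label{sec:dynamics}

\subsection{Definition and invariant measure}

Between rings, $X^\epsilon$ is the billiard flow in $\mathbf Q^\epsilon$, since swapping $p_k$ and $p_{k+1}$ is the reflection in the face $\{d_k=\epsilon\}$. Let $\mu$ be the restriction of $\sum_am_a$ to $\Phi^\epsilon=\bigcup_a\Phi_a^\epsilon$. We recall why the motion is well defined and preserves $\mu$.

Put $\delta=1/(4\sqrt{2\mathsf e_{N'}})$, and start from a state with $d_k=\epsilon$ and $p_{k+1}>p_k$, as after a collision. Up to time $\delta$ we have $q_k(t)\ge1/2\ge q_{k+1}(t)$, so these two particles cannot reach their outer walls or their other neighbors. Hence, for $0<t\le\delta$ and up to the first ring,
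\begin{equation}\label{eq:separate}
d_k(t)=|1-q_k-p_kt|+|q_{k+1}+p_{k+1}t|\ \ge\ \epsilon+(p_{k+1}-p_k)t\ >\ \epsilon .
\end{equation}
This holds for $X^0$ as well as for $X^\epsilon$. In particular collisions cannot accumulate in finite time, and so neither can reflections at the walls.

Now fix $\omega$. Given the initial velocities and the order of the events up to time $t$, we have $\mathbf q(t)=S\mathbf q(0)+t\mathbf p(t)$ for a fixed affine isometry $S$. The trajectories that meet two faces at once, or lie on a face at a ring, therefore start in a countable union of hyperplanes. We stop them when this happens; they form a $\mu$-null set. Off a null set, $X^\epsilon(0)\mapsto X^\epsilon(t)$ is a piecewise isometry, and it is injective because the motion can be run backwards. So it preserves the finite measure $\mu$, \emph{for each fixed $\omega$}.

\subsection{Flux through the boundary}

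Let $\Sigma$ be the set of states lying on exactly one face of $\mathbf Q^\epsilon$ and such that $\mathbf p\cdot\mathbf n>0$, where $\mathbf n$ is the inner unit normal. Let $\nu$ be the measure on $\Sigma$ given, for each $\mathbf p$, by $2^{-N}\,\mathbf p\cdot\mathbf n$ times surface measure.

\begin{Lemma}\label{lem:flux}
For every measurable $h\ge0$,
\[
\Mean_\mu\sum_{s>0:\ X^\epsilon(s)\in\Sigma}h\big(s,X^\epsilon(s),\omega_s\big)
=\int_0^\infty\dd s\int_\Sigma\nu(\dd y)\,\Mean\, h(s,y,\omega).
\]
\end{Lemma}

\begin{proof}
Since $\omega_s$ has the law of $\omega$, it is enough to prove the formula for fixed $\omega$ and a function $h(s,y)$. Cutting time at the rings, where the state has distribution $\mu$, we may also assume that there is no ring.

For $y=(\mathbf q,\mathbf p)\in\Sigma$, let $\ell(y)$ be the duration of the straight flight from $y$ to the boundary. Almost every $x\in\Phi^\epsilon$ is uniquely of the form $(\mathbf q+\tau\mathbf p,\mathbf p)$ with $0<\tau<\ell(y)$, and $\mu(\dd x)=\nu(\dd y)\,\dd\tau$ in these coordinates. Put $H(t,x)=h(t-\tau,y)/\ell(y)$, with $h(s,\cdot)=0$ for $s\le0$. A flight leaving $y$ at time $s$ contributes $h(s,y)$ to $\int_0^\infty H(t,X^\epsilon(t))\,\dd t$, so this integral equals the sum in the statement. By invariance of $\mu$, its integral with respect to $\mu$ is
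\[
\int_0^\infty\dd t\int\nu(\dd y)\int_0^{\ell(y)}\frac{h(t-\tau,y)}{\ell(y)}\,\dd\tau=\int_0^\infty\dd s\int\nu(\dd y)\,h(s,y).\qedhere
\]
\end{proof}

Applied to the indicator of the pairs $(y,\omega)$ whose trajectory gets stopped, the lemma shows that these are negligible under $\Proba_\nu$ too.

Let $b=\sigma_ka\ne a$. The profile jumps from $a$ to $b$ exactly when $X^\epsilon$ visits $\Sigma_{ab}=\Sigma\cap\Phi_b\cap\{d_k=\epsilon\}$. Define a number $r^\epsilon(a,b)$ and a probability measure $\nu_{ab}$ on $\Phi_b^\epsilon$ by
\[
\nu|_{\Sigma_{ab}}=\epsilon\,r^\epsilon(a,b)\,\nu_{ab}.
\]
On $\Sigma_{ab}$ we have $\nu=2^{-N}(p_{k+1}-p_k)_+\prod_{j\ne k}\dd q_j$, with $q_{k+1}\in(0,\epsilon)$. The constraints $d_{k\pm1}\ge\epsilon$ hold automatically. The remaining ones do not involve particles $k$ and $k+1$, and exclude a proportion $\mathcal O(\epsilon^2)$ of the other positions. This has two consequences. First, for small $\epsilon$,
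\begin{equation}\label{eq:product}
\nu_{ab}\le2\,\nu'_{ab},
\end{equation}
where under $\nu'_{ab}$ the pair $k,k+1$ has the same law as under $\nu_{ab}$, while the other particles are uniform and independent, of each other and of the pair. Second, if $v,v'$ are the speeds of the pair, then as $\epsilon\to0$
\begin{equation}\label{eq:rate}
r^\epsilon(a,b)\longrightarrow\frac14\sum_{\pm,\pm}(\pm v\pm v')_+=\frac{(v+v')+|v-v'|}4=r(a,b).
\end{equation}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $t_1<t_2<\cdots$ be the jump times of $\En^\epsilon$, let $t_0=0$, and let $\xi_i=\En^\epsilon(t_i)$. A collision between particles of equal energy is not a jump. Call \emph{word} a finite sequence $w=(b_1,z_1)\cdots(b_n,z_n)$ with $b_i\in A$ and $z_i>0$, and put
\[
F_w=\prod_{i=1}^n\ed^{-z_i(t_i-t_{i-1})}\,\one\{\xi_i=b_i\}.
\]
Here $F_w=0$ if there are fewer than $n$ jumps, and $F_w=1$ for the empty word. Let $u_w(x)=\Mean_xF_w$ for $x\in\Phi^\epsilon$, and $u_w=0$ outside $\Phi^\epsilon$. This function depends on $\epsilon$ and takes its values in $[0,1]$. The next lemma is proved in Section \ref{sec:memory}.

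\begin{Lemma}\label{lem:memory}
Assume hypothesis 1 of Theorem \ref{thm}. Let $a\in A$, and let $\rho^\epsilon$ be probability measures on $\Phi_a^\epsilon$ such that either
\begin{enumerate}
\item[(i)] $\rho^\epsilon\le Km_a$ for a fixed $K$, or
\item[(ii)] $\rho^\epsilon=\nu_{ca}$ for a fixed $c\sim a$.
\end{enumerate}
Then $\rho^\epsilon(u_w)-m_a(u_w)\to0$ as $\epsilon\to0$, for every word $w$.
\end{Lemma}

\subsection{An exact identity}

Let $F_w^{(i)}$ be the value of $F_w$ on the shifted path $\En^\epsilon(t_i+\cdot)$. Sums over $i$ are restricted to the $t_i$ that exist. For $a\sim b$, $z>0$ and any word $w$, Lemma \ref{lem:flux} with $h(s,y,\omega)=\ed^{-z\epsilon s}\,\one_{\Sigma_{ab}}(y)\,F_w(y,\omega)$ gives
\begin{equation}\label{eq:count}
\Mean_\mu\sum_{i\ge1}\ed^{-zt_i}\,\one\{\xi_{i-1}=a,\ \xi_i=b\}\,F_w^{(i)}=\frac{r^\epsilon(a,b)}z\,\nu_{ab}(u_w).
\end{equation}
Now let $w$ consist of $(b,z)$ followed by a word $w'$. Then $F_w^{(i)}=\ed^{-z(t_{i+1}-t_i)}\,\one\{\xi_{i+1}=b\}\,F_{w'}^{(i+1)}$, so that on every path
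\[
\sum_{i\ge0}\ed^{-zt_i}\,\one\{\xi_i=a\}\,F_w^{(i)}
=\sum_{i\ge1}\ed^{-zt_i}\,\one\{\xi_{i-1}=a,\ \xi_i=b\}\,F_{w'}^{(i)} .
\]
Apply $\Mean_\mu$ to both sides. On the left, the term $i=0$ gives $m_a(u_w)$, and we sort the other terms by the value $c$ of $\xi_{i-1}$. Using \eqref{eq:count} on both sides and multiplying by $z$, we obtain
\begin{equation}\label{eq:identity}
z\,m_a(u_w)+\sum_{c\sim a}r^\epsilon(c,a)\,\nu_{ca}(u_w)=r^\epsilon(a,b)\,\nu_{ab}(u_{w'}).
\end{equation}

\subsection{Convergence of the process}

By \eqref{eq:rate} and case (ii) of Lemma \ref{lem:memory}, identity \eqref{eq:identity} becomes
\[
\big(z+R(a)\big)\,m_a(u_w)=r(a,b)\,m_b(u_{w'})+o(1).
\]
This is also true when $a\not\sim b$, since then $m_a(u_w)=r(a,b)=0$. For the empty word, $m_a(u_w)=|\mathbf Q^\epsilon|\to1$. The limit of $m_a(u_w)$ follows by induction on the length of $w$. By case (i) of Lemma \ref{lem:memory}, for the initial law of the theorem and with $b_0=a^0$,
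\begin{equation}\label{eq:laplace}
\lim_{\epsilon\to0}\ \Mean\prod_{i=1}^n\ed^{-z_i(t_i-t_{i-1})}\,\one\{\xi_i=b_i\}
=\prod_{i=1}^n\frac{r(b_{i-1},b_i)}{z_i+R(b_{i-1})}.
\end{equation}
The right side is the same expectation computed for the Markov chain $\En$.

What remains is routine. If all entries of $a^0$ are equal, $\En^\epsilon$ and $\En$ are constant. Otherwise $\En$ jumps infinitely often. For fixed $b_1,\dots,b_n$, \eqref{eq:laplace} is a convergence of Laplace transforms of finite measures on $\R_+^n$. Letting $z_i\downarrow0$ shows that the lower limit of their masses is at least the mass of the limit. Summed over $b_1,\dots,b_n$, the masses are at most $1$ for each $\epsilon$ and equal to $1$ for the chain, so each of them converges. By the continuity theorem (probability measures on $\R_+^n$ converge weakly to a probability measure if their Laplace transforms converge pointwise to its transform \cite[Chapter 5]{K}), the vector
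\[
V_n^\epsilon=(t_i-t_{i-1},\,\xi_i)_{1\le i\le n},
\]
which is defined with probability tending to $1$, converges in law to its analogue $V_n$ for $\En$.

Let $U_n$ be the open set of vectors whose holding times are positive, with $t_n>1$ and no $t_i$ equal to $1$. On $U_n$ the path on $[0,1]$ is a $J_1$-continuous function of the vector, as one sees by matching the jump times with a piecewise linear time change. So for every open $O\subset\mathcal D([0,1],A)$,
\[
\liminf_{\epsilon\to0}\Proba(\En^\epsilon\in O)\ \ge\ \Proba(\En\in O,\ V_n\in U_n).
\]
Since $\Proba(V_n\in U_n)\to1$ as $n\to\infty$, $\En^\epsilon$ converges in law to $\En$. Finally, by the symmetry of the rates, \eqref{eq:master} is the forward equation of $\En$. It is a finite linear system, so its solution is unique. \qed

\section{Proof of Lemma \ref{lem:memory}}\label{sec:memory}

\subsection{Method}

The case of the empty word is clear, so let $w$ begin with $(b,z)$. Run $X^\epsilon$ and $X^0$ with the same clocks and the same initial state, of law $\rho^\epsilon$. For $T\ge\delta$, let
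\[
C_T=\{d_j(X^0(t))\le\epsilon\text{ for some }j\text{ and some }t\in(0,T]\}.
\]
Outside $C_T$ there is no collision during $(0,T]$, and the two processes agree up to time $T$. The Markov property at time $T$ gives
\[
\Mean_{\rho^\epsilon}\big[F_w;\,C_T^c\big]=\ed^{-z\epsilon T}\,\Mean_{\rho^\epsilon}\big[u_w(X^0(T));\,C_T^c\big].
\]
Both $F_w$ and $u_w$ lie in $[0,1]$. Lemma \ref{lem:mixing} below therefore yields
\[
|\rho^\epsilon(u_w)-m_a(u_w)|\le z\epsilon T+\Proba_{\rho^\epsilon}(C_T)+\alpha(T),
\]
where $\alpha(T)$ does not depend on $\epsilon$ and tends to $0$ as $T\to\infty$. We let first $\epsilon\to0$ and then $T\to\infty$. It only remains to show that $\Proba_{\rho^\epsilon}(C_T)\to0$ for fixed $T$.

\subsection{No collision in a bounded time}

\emph{Case (i).} Let $M$ be the minimum of $d_j(X^0(t))$ over all $j$ and $t\in[0,T]$. By Lemma \ref{lem:walls} below and continuity, $M>0$ almost surely under $\Proba_{m_a}$. Hence $\Proba_{\rho^\epsilon}(C_T)\le K\,\Proba_{m_a}(M\le\epsilon)\to0$.

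\medskip\noindent
\emph{Case (ii).} Here $c=\sigma_ka$ with $a_k\ne a_{k+1}$, so the speeds of particles $k$ and $k+1$ have an irrational ratio. By \eqref{eq:product} we may start $X^0$ from $\nu'_{ca}$. Let $Y$ be the uncoupled process with the same clocks, speeds and initial state, except that particles $k$ and $k+1$ start at the walls $q_k=1$ and $q_{k+1}=0$. The joint law of $Y$ and the clocks does not depend on $\epsilon$. The two particles have been displaced by a total length $d_k(X^0(0))=\epsilon$, so by \eqref{eq:lipschitz} below
\[
|d_j(X^0(t))-d_j(Y(t))|\le\epsilon\qquad\text{for all }j\text{ and }t.
\]
Let $\delta'>0$ be the smaller of $\delta$ and the time of the first ring, and put
\[
M=\min\Big\{\min_{\delta'\le t\le T}d_k(Y(t)),\ \ \min_{j\ne k}\,\min_{0\le t\le T}d_j(Y(t))\Big\}.
\]
By \eqref{eq:separate}, $d_k(X^0(t))>\epsilon$ on $(0,\delta']$. Hence $C_T\subset\{M\le2\epsilon\}$. The law of $M$ does not depend on $\epsilon$, and $M>0$ almost surely by Lemma \ref{lem:walls} and continuity. So $\Proba(M\le2\epsilon)\to0$. \qed

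\section{Uncoupled dynamics}\label{sec:uncoupled}

\subsection{One particle}

Describe a particle of speed $v$ by an angle $\theta\in\R/2\Z$, equal to $q$ if $p>0$ and to $-q$ if $p<0$. Then $q$ is the distance from $\theta$ to $0$, the walls are $\theta=0$ and $\theta=1$, and a uniform state corresponds to a uniform angle. The angle increases at speed $v$, also across the walls, and a ring turns $\theta$ into $-\theta$. If $s_1<\dots<s_n$ are the rings in $(0,t]$, it follows that
\begin{equation}\label{eq:angle}
\theta(t)=(-1)^n\theta(0)+vt-2v\sum_{i=1}^n(-1)^{n-i}s_i\pmod 2 .
\end{equation}
Two angles with the same speed and clock thus stay at a constant distance. If one of them starts at a wall, this is the distance between the initial positions. Therefore the positions satisfy
\begin{equation}\label{eq:lipschitz}
|q(t)-q'(t)|\le|q(0)-q'(0)|\qquad\text{if }q'(0)\in\{0,1\}.
\end{equation}

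\subsection{$N$ particles}

Fix $a\in A$, and let $v_j=\sqrt{2a_j}$.

\begin{Lemma}\label{lem:mixing}
For every $x\in\Phi_a$ and every measurable $u:\Phi_a\to[0,1]$,
\[
|\Mean_xu(X^0(T))-m_a(u)|\le\alpha(T):=\sum_{j=1}^N\Big(1-\frac\lambda{v_j}\ed^{-\lambda/v_j}\Big)^{\lfloor v_jT\rfloor}.
\]
\end{Lemma}

\begin{proof}
Choose $\lfloor v_jT\rfloor$ disjoint intervals of length $1/v_j$ in $(0,T]$. Let $G_j$ be the event that at least one of them contains exactly one ring of clock $j$. On $G_j$, let $s$ be the ring in the first such interval. Condition on the number of rings in each interval and on all ring times other than $s$. Then $s$ is uniform on an interval of length $1/v_j$. By \eqref{eq:angle}, $\theta_j(T)$ is a constant plus or minus $2v_js$, so it is exactly uniform on $\R/2\Z$. The clocks being independent, $X^0(T)$ has law $m_a$ given $\bigcap_jG_j$. This event has probability at least $1-\alpha(T)$.
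\end{proof}

\begin{Lemma}\label{lem:walls}
Let the uncoupled particles start independently and uniformly, with the possible exception of one pair $k,k+1$ which starts at $q_k=1$, $q_{k+1}=0$ and for which $v_k/v_{k+1}$ is irrational. Then almost surely $d_j(X^0(t))>0$ for all $j$ and all $t\ge0$, except for that pair at $t=0$.
\end{Lemma}

\begin{proof}
Let $W_j$ be the set of times $t\ge0$ at which particle $j$ is at a wall. These sets are countable and independent, and $d_j(X^0(t))=0$ implies $t\in W_j\cap W_{j+1}$. Consider the deterministic sets
\[
D_j=\{t\ge0:\ \Proba(t\in W_j)>0\}.
\]
Given $W_j$, each of the countably many points of $W_j\setminus D_{j+1}$ belongs to $W_{j+1}$ with probability $0$. The same holds with $j$ and $j+1$ exchanged, so almost surely
\[
W_j\cap W_{j+1}\subset D_j\cap D_{j+1}.
\]
If particle $j$ starts uniformly, then $\theta_j(t)$ is uniform by \eqref{eq:angle}, and $D_j=\emptyset$. Suppose it starts at a wall. Given that there are $n\ge1$ rings in $(0,t]$, their times have a density, and $\theta_j(t)$ has no atom by \eqref{eq:angle}. If there is no ring, $\theta_j(t)=\theta_j(0)+v_jt$. Hence $D_j\subset v_j^{-1}\Z$. So $D_j\cap D_{j+1}$ is empty for every pair but the exceptional one, for which it lies in $v_k^{-1}\Z\cap v_{k+1}^{-1}\Z=\{0\}$.
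\end{proof}

\end{document}
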